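# Projected McKean–Vlasov dynamics for entropic weak transport: a short proof of well-posedness and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauldubois and Zhang introduced a McKean–Vlasov diffusion on the set of couplings of two measures. Their main theorems state that it is well posed and converges to the optimizer of an entropic weak transport problem. We give short proofs of both. Well-posedness follows from Picard iteration in the Hellinger distance. Convergence follows from a direct argument that a coupling with small dissipation is nearly optimal. The proofs use no Schauder fixed point, parabolic regularity, adapted compactness or transport duality. They need fewer hypotheses and give convergence in relative entropy.

## 1. Introduction

### 1.1 Statement

Let $(\mathcal X,d_{\mathcal X})$ be a Polish space, $\mu\in\mathcal P(\mathcal X)$, and $\nu=e^{-V}dy\in\mathcal P(\mathbb R^d)$ with $V\in C^2$. Write $\Pi$ for the set of couplings of $\mu$ and $\nu$, put $\gamma=\mu\otimes\nu$, and disintegrate $\pi=\mu(dx)\pi_x(dy)$. For $\varepsilon>0$, the entropic weak transport problem is to minimize
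$$J(\pi)=\int c(x,\pi_x)\,\mu(dx)+\varepsilon H(\pi|\gamma),\qquad \pi\in\Pi,$$
where $H$ is relative entropy. All gradients below are in $y$. Let $\hat c(x,y,\rho)=\nabla\delta_mc(x,\rho)(y)$, where $\delta_m$ is the linear functional derivative, and set
$$a^\pi(x,y)=\hat c(x,y,\pi_x),\qquad b^\pi(x,y)=\mathbb E^\pi[a^\pi\mid Y=y]-a^\pi(x,y).$$
The equation of Sauldubois and Zhang [SZ] is
$$dY_t=\big(b^{\pi_t}(X,Y_t)-\varepsilon\nabla V(Y_t)\big)\,dt+\sqrt{2\varepsilon}\,dB_t,\qquad \pi_t=\operatorname{Law}(X,Y_t).\tag{1}$$
In a weak solution, $B$ is a Brownian motion in a filtration to which $(X,Y_t)$ is adapted, and the total drift lies in $L^1(dt\otimes\mathbb P)$ on bounded time intervals. The solution we construct has drift in $L^2$, so it also satisfies [SZ, Definition 5.1].

We use four hypotheses.

* **(A1)** $\nu\in\mathcal P_1$, $\nabla V\in L^2(\nu)$, and $\nabla^2V\succeq-\Lambda I$ for some $\Lambda\ge0$.
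* **(A2)** $\hat c$ is Borel on $\mathcal X\times\mathbb R^d\times\mathcal P_1(\mathbb R^d)$, and $|\hat c(x,y,\rho)-\hat c(x,y,\rho')|\le L\,W_1(\rho,\rho')$.
* **(A3)** $\sup_{\pi\in\Pi}\mathbb E^\pi\exp(r|a^\pi|^2)<\infty$ for some $r>0$.
* **(A4)** $\mu$ and $\nu$ have second moments. The cost $c:\mathcal X\times\mathcal P_2(\mathbb R^d)\to\mathbb R$ is measurable, convex in $\rho$, and $c(\cdot,\nu)\in L^1(\mu)$. It has a linear functional derivative, and each $\delta_mc(x,\rho)(\cdot)$ is $C^1$ with at most quadratic growth and gradient $\hat c(x,\cdot,\rho)$. The map $\hat c$ is also $L$-Lipschitz in $x$.

**Theorem A.** *Assume (A1)–(A3). For every $\pi_0\in\Pi$, equation (1) has a weak solution, unique in law, and $\pi_t\in\Pi$ for all $t\ge0$.*

**Theorem B.** *Assume (A1)–(A4). Then $J$ has a unique minimizer $\pi^*$ on $\Pi$. If $\pi_0\in\Pi$ and $H(\pi_0|\gamma)<\infty$, then*
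$$\varepsilon H(\pi_t|\pi^*)\le J(\pi_t)-J(\pi^*)\downarrow0\qquad(t\to\infty).$$
*In particular, $\pi_t\to\pi^*$ in total variation and in the adapted Wasserstein distance $\mathcal{AW}_2$.*

These statements contain Theorems 1.1 and 1.2 of [SZ]. Our hypotheses are among their Assumptions 1.1–1.2, with the following implicit conventions made explicit.

* Separability of $\mathcal X$ is used throughout [SZ].
* The condition $\nu\in\mathcal P_1$ is needed to state (A3) at $\pi=\gamma$. The condition $\nu\in\mathcal P_2$ is needed to define $J(\gamma)$ and $\mathcal{AW}_2$.
* Their Assumption 1.2(i) makes $c(\cdot,\nu)^+$ integrable, and finiteness of the optimal value makes $c(\cdot,\nu)^-$ integrable.
* Their bound on $\operatorname{div}\hat c=\Delta\delta_mc$ makes $\delta_mc$ of class $C^1$ in $y$. We make no other use of it.

### 1.2 Previous work

Conforti, Lacker and Pal [CLP] introduced projected Langevin dynamics for linear costs, with both coordinates diffusing. They proved well-posedness and convergence in entropy, with exponential rates in some cases. Feng, Sauldubois and Zhang [FSZ] treat the same dynamics on tori from arbitrary initial laws and prove exponential convergence. Both papers obtain existence from a topological fixed point theorem and parabolic Hölder estimates.

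To our knowledge, the only previous proofs for (1) are those of [SZ].

* Existence is proved there in three stages, using Schauder's theorem, parabolic Hölder estimates, a conditional superposition principle and Eder's compactness criterion for the adapted topology. Uniqueness is a separate argument.
* Convergence is proved by passing to the space of filtered processes, proving lower semicontinuity of the dissipation there, identifying its zero set, and invoking the static theory of [BPRS].

### 1.3 What is new

The main contribution is the proof, which rests on two observations.

1. **Picard iteration closes in the Hellinger distance.** For Picard iterates $P^k$, Girsanov's theorem and Pinsker's inequality bound $H(P^k|P^{k+1})$ in terms of $H(P^k|P^{k-1})$. The arguments are in the wrong order to iterate. The Hellinger distance is symmetric, is dominated by entropy, and still controls conditional expectations. The same estimate removes the truncation of the drift and proves uniqueness.

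2. **Small dissipation implies near optimality directly.** By the Poincaré inequality on balls, the first variation of $J$ is then close in probability to a function of $x$ plus a function of $y$. Convexity compares the coupling with any competitor. No subsequential limit of couplings is taken.

The results also improve in three ways.

* Theorem A needs no regularity of the initial kernel, no regularity in $x$, and no moments of order $p>d+2$.
* It does not need $\nu$ to be sub-Gaussian. That condition is absent from [SZ, Theorem 1.1], but is added for its proof in [SZ, Assumption 5.1(iii)].
* Theorem B allows every initial coupling of finite entropy, rather than only $\gamma$, and gives convergence in entropy.

We also prove the energy identity, which [SZ] obtain by a formal computation. Like [SZ], we obtain no rate for general costs.

Several ingredients are borrowed. The use of mimicking to preserve the marginals, the short-time Gronwall argument with truncation, and the overall dissipation strategy follow [CLP]. Girsanov-based iteration for ordinary McKean–Vlasov equations appears in [La]. The double difference in Section 4 is an approximate form of the cyclical invariance of [BGN]. Truncation of potentials is classical in optimal transport [ST]. The convexity argument in Section 5 is Csiszár's [Cs].

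**Conventions.** Replacing $Y_t$ by $Y_{t/\varepsilon}$ and $c$ by $c/\varepsilon$, we assume $\varepsilon=1$. Positive constants $C,\kappa$ may change from line to line. We write $\tau_n$ for the projection of a Euclidean space onto its closed ball of radius $n$ about $0$, and $\tau_\infty$ for the identity.

## 2. Well-posedness

Assume (A1)–(A3) and fix $T>0$. We work on $\mathcal X\times C([0,T];\mathbb R^d)$, with coordinates $(X,Y)$ and filtration $\mathcal F_t=\sigma(X,Y_s:s\le t)$. For a law $P$ on this space, $P_t$ is the law of $(X,Y_t)$ and $P^x=P(\cdot\mid X=x)$.

For a Borel field $b_t(x,y)$, we say that **$P$ has drift $b$** if $P_0=\pi_0$ and
$$B_t=\tfrac1{\sqrt2}\Big(Y_t-Y_0-\int_0^t\big(b_s(X,Y_s)-\nabla V(Y_s)\big)\,ds\Big)\tag{2}$$
is an $(\mathcal F_t)$-Brownian motion under $P$. By (A1), the Langevin equation, which is the case $b=0$, is well posed and preserves $\nu$. Call its law $R$.

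### 2.1 Standard tools

**Girsanov's theorem.** For bounded $b'$ there is exactly one law $Q$ with drift $b'$, and $dQ/dR\in L^2(R)$. If $P$ has drift $b$, then
$$H\big(P|_{\mathcal F_t}\,\big|\,Q|_{\mathcal F_t}\big)\le\tfrac14\int_0^t\|b_s-b'_s\|_{L^2(P_s)}^2\,ds.\tag{3}$$
For unbounded $b$ this follows by stopping and lower semicontinuity of entropy; see [CLP, Lemma 3.5].

**Mimicking.** Let $dY_t=\beta_t\,dt+\sqrt2\,dB_t$ with $\mathbb E\int_0^T|\beta_t|\,dt<\infty$. Then some weak solution of the equation with drift $\mathbb E[\beta_t\mid Y_t=y]$ and noise $\sqrt2\,dB_t$ has the same time marginals as $Y$ [BS, Corollary 3.7]. When this conditional drift is $-\nabla V$, well-posedness of the Langevin equation gives:

> **(M)** If $P$ has drift $b$, $\mathbb E^P\int_0^T|b_t-\nabla V(Y_t)|\,dt<\infty$, and $\mathbb E^P[b_t\mid Y_t]=0$ for a.e. $t$, then $P_t\in\Pi$ for all $t$.

**The Hellinger distance.** Put $h(P,Q)=\|\sqrt p-\sqrt q\|_2$, where $p,q$ are densities with respect to a dominating measure. This is a complete metric, it decreases under taking marginals, and
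$$h^2(P,Q)\le H(P|Q),\qquad \|P-Q\|:=\|p-q\|_1\le2h(P,Q).$$
We write $h_t$ for the distance between restrictions to $\mathcal F_t$.

If two laws share a marginal, their squared distance is the average squared distance of their conditional laws. In general, if $\pi^y,\sigma^y$ are any versions of the laws of $X$ given $Y=y$ under $\pi,\sigma$, then
$$\|h(\pi^Y,\sigma^Y)\|_{L^2(\pi)}\le2h(\pi,\sigma).\tag{4}$$
To see this, let $\sigma'$ have the $Y$-marginal of $\pi$ and the kernel $\sigma^y$. The left side is $h(\pi,\sigma')\le h(\pi,\sigma)+h(\sigma,\sigma')$, and $h(\sigma,\sigma')$ is the distance between the two $Y$-marginals. This inequality is well known in statistics; see [FR, Lemma A.5].

**The sub-Gaussian norm.** Put $\|\xi\|_{\rm sg}=\inf\{s>0:\mathbb Ee^{|\xi|^2/s^2}\le2\}$. Conditional expectations contract this norm. A bound on it gives $\|(|\xi|-M)^+\|_2\le Ce^{-\kappa M^2}$ for $M\ge0$. Hypothesis (A3) says that $\|a^\pi\|_{\rm sg}$, computed under $\pi$, is bounded on $\Pi$.

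### 2.2 Three lemmas

For $0<n\le\infty$ put
$$a_n^\pi=\tau_na^\pi,\qquad b_n^\pi=\mathbb E^\pi[a_n^\pi\mid Y]-a_n^\pi .$$
For a path law $P$ we compute these conditional expectations from a disintegration of $dt\,P_t(dx,dy)$ with respect to $(t,y)$. Then $b_n^{P_t}$ is jointly Borel and bounded by $2n$.

An **$n$-solution** is a law $P$ with drift $b_n^{P_t}$ such that $P_t\in\Pi$ for all $t$. By (M), the laws of weak solutions of (1) on $[0,T]$ are exactly the $\infty$-solutions.

For measures $\pi,\sigma$ with first marginal $\mu$ and second marginals in $\mathcal P_1$, set $\mathcal W(\pi,\sigma)=\|W_1(\pi_x,\sigma_x)\|_{L^2(\mu)}$.

**Lemma 1.** *Let $0<M<\infty$.*

*(a) For such $\pi,\sigma$,*
$$\|b_M^\pi-b_M^\sigma\|_{L^2(\pi)}\le L\,\mathcal W(\pi,\sigma)+4M\,h(\pi,\sigma).$$

*(b) If $\pi,\sigma\in\Pi$ and $n,k\in[M,\infty]$, then*
$$\|b_n^\pi-b_k^\sigma\|_{L^2(\pi)}\le2L\,\mathcal W(\pi,\sigma)+4M\,h(\pi,\sigma)+Ce^{-\kappa M^2}.$$

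*Proof.* (a) With $\xi=a_M^\pi-a_M^\sigma$,
$$b_M^\pi-b_M^\sigma=\big(\mathbb E^\pi[\xi\mid Y]-\xi\big)+\int a_M^\sigma(x,Y)\,(\pi^Y-\sigma^Y)(dx).$$
The first term has norm at most $\|\xi\|_{L^2(\pi)}\le L\mathcal W(\pi,\sigma)$. The second is bounded pointwise by $2Mh(\pi^Y,\sigma^Y)$. Apply (4).

(b) Let $\eta=\sup_{\pi\in\Pi}\|(|a^\pi|-M)^+\|_{L^2(\pi)}\le Ce^{-\kappa M^2}$. Since $|\tau_nz-\tau_Mz|\le(|z|-M)^+$, we have $\|b_n^\pi-b_M^\pi\|_{L^2(\pi)}\le\eta$.

Now consider $b_k^\sigma-b_M^\sigma$. Its conditional expectation part depends only on $Y$, which has law $\nu$ under both measures, so it has $L^2(\pi)$-norm at most $\eta$. The remaining part is bounded by
$$(|a^\sigma|-M)^+\le(|a^\pi|-M)^++L\,W_1(\pi_x,\sigma_x).$$
Add these bounds to (a). ∎

To control $\mathcal W$ without tail assumptions on $\nu$, we subtract a deterministic motion. Let $\phi_t$ be the flow of $-\nabla V$. By (A1) it exists for $t\ge0$, and $|\phi_t(y)|\le C(1+|y|)$ on $[0,T]$. Put $Z_t=|Y_t-\phi_t(Y_0)|$ and define
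$$\begin{aligned}
\mathcal S_K&=\{P:\ P_0=\pi_0,\ \ \mathbb E^P[Z_t^2\mid X]\le K^2\ \text{ for all }t\},\\
\mathcal G_K&=\{P:\ P_0=\pi_0,\ \ P_t\in\Pi\text{ and }\|Z_t\|_{\rm sg}\le K\text{ under }P\ \text{ for all }t\}.
\end{aligned}$$
Both sets are $h$-closed by Fatou's lemma, and $Y_t$ is integrable under their elements.

**Lemma 2.** *(a) For finite $n$, all laws with drift bounded by $2n$ lie in one set $\mathcal S_K$, with $K=K(n)$. For $P,Q\in\mathcal S_K$,*
$$\mathcal W(P_t,Q_t)\le2K\,h_t(P,Q).$$
*(b) All $n$-solutions, $n\le\infty$, lie in one set $\mathcal G_K$, with $K$ independent of $n$. For $P,Q\in\mathcal G_K$ and $M>0$,*
$$\mathcal W(P_t,Q_t)\le2M\,h_t(P,Q)+Ce^{-\kappa M^2}.$$

*Proof.* Let $P$ have drift $b$ and put $z_t=(1+Z_t^2)^{1/2}$. By Itô's formula and (A1),
$$dz_t\le(\Lambda z_t+|b_t|+d)\,dt+dN_t,$$
where $N$ is a continuous martingale with $N_0=0$ and $\langle N\rangle_T\le2T$. Gronwall's lemma gives
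$$Z_t\le C\Big(1+\int_0^T|b_s|\,ds+\sup_{s\le T}|N_s|\Big),$$
and the exponential martingale inequality gives $P(\sup_s|N_s|>r\mid X)\le2e^{-r^2/(4T)}$. This proves the first claim of (a). It also proves the first claim of (b), because $\|b_n^\pi\|_{\rm sg}\le2\|a^\pi\|_{\rm sg}\le C$ on $\Pi$.

For a bounded $1$-Lipschitz $\varphi$, the variable $\varphi(\phi_t(Y_0))$ has the same law under $P^x$ and $Q^x$, and differs from $\varphi(Y_t)$ by at most $Z_t$. Hence, with $P^x,Q^x$ restricted to $\mathcal F_t$,
$$W_1\big((P_t)_x,(Q_t)_x\big)\le\int Z_t\,d|P^x-Q^x|.$$
In case (a), write $|p-q|=|\sqrt p-\sqrt q|(\sqrt p+\sqrt q)$. By Cauchy–Schwarz, the integral is at most $2Kh_t(P^x,Q^x)$. In case (b), it is at most
$$2Mh_t(P^x,Q^x)+\int(Z_t-M)^+\,d(P^x+Q^x).$$
Take $L^2(\mu)$-norms. ∎

**Lemma 3.** *Suppose that each $P^k$ has a bounded drift $b^k$, that $h(P^k,P)\to0$, and that $\int_0^T\|b_t^k-b_t\|_{L^2(P_t)}\,dt\to0$. Then $P$ has drift $b$.*

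*Proof.* Define $B^k$ and $B$ by (2), using $b^k$ and $b$. Then $B_t^k\to B_t$ in $P$-probability. For $s\le t$, $\theta\in\mathbb R^d$ and $A\in\mathcal F_s$,
$$\mathbb E^{P^k}\big[1_Ae^{i\theta\cdot(B_t^k-B_s^k)}\big]=e^{-|\theta|^2(t-s)/2}P^k(A).$$
Since $\|P^k-P\|\to0$, this identity passes to the limit. ∎

### 2.3 Proof of Theorem A

**Step 1: $n$-solutions exist for finite $n$.** Let $P^0=R$, and let $P^{k+1}$ be the law with drift $b_n^{P_t^k}$. Take $K=K(n)$ from Lemma 2(a). By Lemmas 1(a) and 2(a),
$$\|b_n^{P_t}-b_n^{Q_t}\|_{L^2(P_t)}\le C_n\,h_t(P,Q)\qquad(P,Q\in\mathcal S_K).\tag{5}$$
So for $k\ge1$, inequality (3) gives
$$h_t^2(P^k,P^{k+1})\le\tfrac14\int_0^t\big\|b_n^{P_s^k}-b_n^{P_s^{k-1}}\big\|_{L^2(P_s^k)}^2\,ds\le C_n^2\int_0^th_s^2(P^{k-1},P^k)\,ds.$$
Thus $h^2(P^k,P^{k+1})\le2(C_n^2T)^k/k!$, and $P^k$ converges to some $P\in\mathcal S_K$.

By (5) and Lemma 3, $P$ has drift $b_n^{P_t}$. Since $dP/dR\in L^2(R)$ and $\nabla V\in L^2(\nu)$, Cauchy–Schwarz gives $\mathbb E^P\int_0^T|\nabla V(Y_t)|\,dt<\infty$. By (M), $P$ is an $n$-solution. Call it $P^{(n)}$.

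**Step 2: the limit $n\to\infty$, and uniqueness.** Take $K$ from Lemma 2(b). By Lemmas 1(b) and 2(b), for $P,Q\in\mathcal G_K$, $1\le M<\infty$ and $n,k\in[M,\infty]$,
$$\|b_n^{P_t}-b_k^{Q_t}\|_{L^2(P_t)}^2\le C\big(M^2h_t^2(P,Q)+e^{-\kappa M^2}\big).\tag{6}$$
The constants do not depend on $n$, $k$ or $M$.

Let $Q^j$ be any $n_j$-solutions with $n_j\to\infty$, where $n_j=\infty$ is allowed. Let $k_j\to\infty$ be finite, and put
$$\bar h(t)=\limsup_j h_t^2(Q^j,P^{(k_j)})\le2.$$
By (3), (6) and Fatou's lemma,
$$\bar h(t)\le C\int_0^t\big(M^2\bar h(s)+e^{-\kappa M^2}\big)\,ds\qquad\text{for every }M\ge1.$$
Suppose $\bar h=0$ on $[0,t_0]$, which is true for $t_0=0$. Gronwall's lemma gives
$$\bar h(t)\le CT\exp\big((C(t-t_0)-\kappa)M^2\big)\qquad(t_0\le t\le T).$$
Letting $M\to\infty$ shows that $\bar h$ vanishes up to time $t_0+\kappa/(2C)$. After finitely many steps, $\bar h(T)=0$.

Taking $Q^j=P^{(n_j)}$ shows that $(P^{(n)})$ is Cauchy. Let $P\in\mathcal G_K$ be its limit. Taking all $Q^j$ equal to a given $\infty$-solution shows that this solution is $P$. This proves uniqueness.

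For existence, apply (6) with $n=\infty$ and $Q=P^{(k)}$, and let $k\to\infty$ and then $M\to\infty$. Lemma 3 shows that $P$ is an $\infty$-solution. Its total drift is in $L^2$ by (A1) and (A3). By uniqueness, the solutions for different $T$ are consistent, and so define a solution on $[0,\infty)$. ∎

## 3. The energy identity

From now on assume (A1)–(A4).

### 3.1 Preliminaries

Put
$$u(x,y,\rho)=\delta_mc(x,\rho)(y)-\delta_mc(x,\rho)(0)=\int_0^1\hat c(x,sy,\rho)\cdot y\,ds.$$
Convexity of $c$ gives
$$c(x,\rho)-c(x,\rho')\le\int u(x,\cdot,\rho)\,d(\rho-\rho').\tag{7}$$
Fix $x_0\in\mathcal X$ and write $m_2(\rho)=\int|y|^2d\rho$. The function $u(x,y,\rho)$ differs from $u(x_0,y,\nu)$ by at most $L|y|\,(d_{\mathcal X}(x,x_0)+W_1(\rho,\nu))$. Therefore
$$|u(x,y,\rho)|\le C\big(1+d_{\mathcal X}(x,x_0)^2+m_2(\rho)+|y|^2\big).\tag{8}$$
Comparing $c(x,\pi_x)$ with $c(x,\nu)$ by (7) and (8), we see that $\int c(x,\pi_x)\,d\mu$ is bounded on $\Pi$. So $J$ is bounded below, and is finite exactly on the couplings of finite entropy.

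For a probability density $\rho\in W^{1,1}(\mathbb R^d)$, the Hölder and Sobolev inequalities give
$$\int\rho^{1+1/d}\le\|\rho\|_{d/(d-1)}\le C\|\nabla\rho\|_1.\tag{9}$$
Taking $\rho=e^{-V}$ shows that $V^-\in L^1(\nu)$. Also $V^+e^{-V}\le|y|e^{-V}+2e^{-|y|/2}$. Hence $V\in L^1(\nu)$.

Write $S(\rho)=\int\rho\log\rho\,dy$, with $S(\rho)=\infty$ if $\rho$ has no density. On $\mathcal P_2$, this functional takes values in $(-\infty,\infty]$ and is $W_2$-lower semicontinuous. For $\pi\in\Pi$,
$$J(\pi)=\int\big(c(x,\pi_x)+S(\pi_x)\big)\,\mu(dx)+\int V\,d\nu.\tag{10}$$

If $\pi=f\gamma\in\Pi$ and $f(x,\cdot)\in W^{1,1}_{\rm loc}$ for $\mu$-a.e. $x$, define the **dissipation**
$$D(\pi)=\int|\nabla\log f-b^\pi|^2\,d\pi,$$
where $\nabla\log f=\nabla f/f$ on $\{f>0\}$. Otherwise put $D(\pi)=\infty$.

### 3.2 The identity

We first treat one value of $x$. Part (a) below is classical (compare [BKRS, Chapter 7]), and we include its proof for completeness.

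**Lemma 4.** *Let $(\rho_t)_{t\le T}$ be a continuous curve in $(\mathcal P_2,W_2)$ that solves $\partial_t\rho=\Delta\rho-\operatorname{div}(\beta\rho)$ weakly, with $\beta\in L^2(\rho_t\,dt)$ and $S(\rho_0)<\infty$.*

*(a) We have $\sqrt\rho\in L^2(0,T;H^1)$. With $v=\beta-\nabla\log\rho\in L^2(\rho_t\,dt)$,*
$$S(\rho_T)-S(\rho_0)=\int_0^T\!\!\int\nabla\log\rho_t\cdot v_t\,d\rho_t\,dt.$$

*(b) If $\hat c(x,\cdot,\rho_t)\in L^2(\rho_t\,dt)$, then*
$$c(x,\rho_T)-c(x,\rho_0)=\int_0^T\!\!\int\hat c(x,\cdot,\rho_t)\cdot v_t\,d\rho_t\,dt.$$

*Proof.* (a) Let $k_\delta$ be the probability density proportional to $\exp(-\sqrt{1+|y/\delta|^2})$. Put
$$\rho^\delta=k_\delta*\rho,\qquad F^\delta=\frac{\nabla\rho^\delta}{\sqrt{\rho^\delta}},\qquad G^\delta=\frac{k_\delta*(\beta\rho)}{\sqrt{\rho^\delta}}.$$
The first two derivatives of $k_\delta$ are bounded by $C_\delta k_\delta$, and $|\log\rho^\delta_t(y)|\le C_\delta(1+|y|)$. These bounds justify differentiating under the integral and integrating by parts, which gives
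$$S(\rho_t^\delta)-S(\rho_0^\delta)=\int_0^t\!\!\int F^\delta\cdot(G^\delta-F^\delta)\,dy\,ds.\tag{11}$$

By Jensen's inequality and lower semicontinuity, $S(\rho_t^\delta)\to S(\rho_t)$ as $\delta\to0$. By Cauchy–Schwarz, $\|G^\delta\|_{L^2(dt\,dy)}\le\|\beta\|_{L^2(\rho_t dt)}$. So (11) shows that every $S(\rho_t)$ is finite and that $F^\delta=2\nabla\sqrt{\rho^\delta}$ stays bounded in $L^2$. Since $\sqrt{\rho^\delta}\to\sqrt\rho$ in $L^2$, we get $\sqrt\rho\in L^2(0,T;H^1)$.

For any $\xi\in L^2(\rho_t\,dt)$,
$$k_\delta*(\xi\rho)\big/\sqrt{\rho^\delta}\longrightarrow\xi\sqrt\rho\quad\text{in }L^2(dt\,dy).$$
Indeed, convergence holds a.e. on $\{\rho>0\}$ along subsequences, and the norms do not exceed the norm of the limit. Apply this to $\xi=\nabla\log\rho$ and $\xi=\beta$, and pass to the limit in (11).

(b) By (a), $\partial_t\rho+\operatorname{div}(v\rho)=0$. For fixed $s$, the function $u(x,\cdot,\rho_s)$ is $C^1$ with quadratic growth, and its gradient is within $LW_1(\rho_s,\rho_t)$ of $\hat c(x,\cdot,\rho_t)$. It is therefore an admissible test function: the gradient of a cutoff at radius $r$ contributes at most $C\iint_{|y|>r}(1+|y|)|v|\,d\rho_t\,dt$, which tends to $0$.

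For $t_1<t_2$, use this test function with $s=t_1$ and $s=t_2$, and apply (7) in both directions. If $\omega$ is the $W_1$-modulus of continuity of the curve, we get
$$\Big|c(x,\rho_{t_2})-c(x,\rho_{t_1})-\int_{t_1}^{t_2}\!\!\int\hat c(x,\cdot,\rho_t)\cdot v_t\,d\rho_t\,dt\Big|\le L\,\omega(t_2-t_1)\int_{t_1}^{t_2}\!\!\int|v_t|\,d\rho_t\,dt.$$
Sum over a partition of $[0,T]$ and let its mesh tend to $0$. ∎

**Proposition 5.** *If $\pi_0\in\Pi$ and $H(\pi_0|\gamma)<\infty$, then for every $T\ge0$,*
$$J(\pi_T)+\int_0^TD(\pi_t)\,dt=J(\pi_0).$$

*Proof.* The total drift $\beta_t=b^{\pi_t}-\nabla V$ is in $L^2(\pi_t\,dt)$, so $\mathbb E\sup_{t\le T}|Y_t|^2<\infty$. Condition on $X=x$ and apply Itô's formula. For $\mu$-a.e. $x$, the curve $\rho_t=(\pi_t)_x$ then satisfies the hypotheses of both parts of Lemma 4.

Part (a) and $H(\rho_T|\nu)\ge0$ give, with norms in $L^2(\rho_t\,dt)$,
$$\tfrac12\|\nabla\log\rho\|^2\le S(\rho_0)+\int V\,d\rho_T+\tfrac12\|\beta\|^2.$$
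The right side is $\mu$-integrable, so we may integrate both identities of Lemma 4 in $x$.

Write $\pi_t=f_t\gamma$ and $g_t=\mathbb E^{\pi_t}[a^{\pi_t}\mid Y]$. Then $v_t=b^{\pi_t}-\nabla\log f_t$ and $a^{\pi_t}+\nabla\log\rho_t=g_t-\nabla V-v_t$. By (10),
$$J(\pi_T)-J(\pi_0)=\int_0^T\mathbb E^{\pi_t}\big[(g_t-\nabla V-v_t)\cdot v_t\big]\,dt.$$
Now $\mathbb E^{\pi_t}[v_t\mid Y]=0$, because $\mathbb E^{\pi_t}[b^{\pi_t}\mid Y]=0$ and $\int\nabla f_t(x,y)\,\mu(dx)=\nabla1=0$. Since $g_t-\nabla V$ depends only on $Y$, the integrand equals $-\mathbb E^{\pi_t}|v_t|^2=-D(\pi_t)$. ∎

## 4. Small dissipation implies near optimality

**Proposition 6.** *If $\pi^n\in\Pi$ and $D(\pi^n)\to0$, then $J(\pi^n)\to\inf_\Pi J$.*

We call a sequence of random variables *tight* if it is bounded in probability, and write $o_P(1)$ for a sequence tending to $0$ in probability.

On each ball $O$, the density of $\nu$ is bounded above and away from zero. The Poincaré inequality therefore gives, for $w\in W^{1,1}_{\rm loc}$,
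$$\iint_{O\times O}|w(y)-w(y')|\,\nu(dy)\nu(dy')\le C_O\|\nabla w\|_{L^1(\nu)}.$$
Taking $O$ large and using Markov's inequality, we obtain:

> **(P)** Let $z,y,y'$ be independent, with $y,y'\sim\nu$. If $\nabla w_n(z,y)$ is bounded in $L^1$, then $w_n(z,y)-w_n(z,y')$ is tight. If $\nabla w_n(z,y)\to0$ in $L^1$, this difference is $o_P(1)$.

*Proof of Proposition 6.* We may assume that every $D(\pi^n)$ is finite. Write $\pi^n=f_n\gamma$ and put
$$u_n(x,y)=u(x,y,\pi_x^n),\qquad g_n(y)=\mathbb E^{\pi^n}[\nabla u_n\mid Y=y],\qquad b_n=b^{\pi^n}=g_n-\nabla u_n.$$
By (A3), $b_n$ is bounded in $L^2(\pi^n)$ and $g_n$ is bounded in $L^2(\nu)$. Since $|\nabla u_n|\le|a^\gamma|+LW_1(\pi_x^n,\nu)$, the sequence $b_n$ is also bounded in $L^2(\gamma)$. As $\nabla f_n=0$ a.e. on $\{f_n=0\}$, Cauchy–Schwarz gives
$$r_n:=\nabla f_n-b_nf_n,\qquad \|r_n\|_{L^1(\gamma)}\le D(\pi^n)^{1/2}\to0.$$

Fix a competitor $\pi=f\gamma\in\Pi$ of finite entropy. With $\ell(s)=s\log s-s$, set
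$$\Gamma_n=\ell(f_n)-\ell(f)+u_n(f_n-f).$$
By (7), $J(\pi^n)-J(\pi)\le\int\Gamma_n\,d\gamma$. It suffices to show that $\limsup_n\int\Gamma_n\,d\gamma\le0$.

**Step 1: $f_n$ and $\Gamma_n$ are uniformly integrable under $\gamma$.** Let $\rho_n=f_ne^{-V}$. Its gradient $(r_n+(b_n-\nabla V)f_n)e^{-V}$ is bounded in $L^1(\mu\otimes dy)$. By (9), $\mathbb E^{\pi^n}\rho_n^{1/d}\le C$. Now $\log^+f_n\le\log^+\rho_n+|V|$, and $V(Y)$ is integrable with the same law under every $\pi^n$. Hence
$$\lim_{K\to\infty}\sup_n\int_{\{f_n>K\}}f_n\log f_n\,d\gamma=0.$$
So $f_n$ and $\ell(f_n)$ are uniformly integrable.

By (8), $|u_n|\le A_n(x)+C|y|^2$, where $A_n$ is uniformly integrable under $\mu$. Indeed, $m_2(\pi_X^n)$ is a conditional expectation of $|Y|^2$, whose law is fixed. For any event $E$ and any coupling $f'\gamma\in\Pi$,
$$\int_E|u_n|f'\,d\gamma\le2K\int_Ef'\,d\gamma+\int(A_n-K)^+d\mu+\int(C|y|^2-K)^+d\nu.$$
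Taking $f'=f_n$ and $f'=f$ shows that $u_n(f_n-f)$ is uniformly integrable.

**Step 2: the regularized logarithm of $f_n$ is tight.** Choose positive numbers $\theta_n\to0$ with $\|r_n\|_{L^1(\gamma)}/\theta_n\to0$, and put $w_n=\log(f_n+\theta_n)$. Then $0\le\theta_ne^{-w_n}\le1$ and
$$\nabla w_n=b_n-\theta_ne^{-w_n}b_n+\frac{r_n}{f_n+\theta_n}.\tag{12}$$
This is bounded in $L^1(\gamma)$. By (P), $w_n(x,y)-w_n(x,y')$ is tight under $\mu\otimes\nu\otimes\nu$.

Since $f_n$ is uniformly integrable, this difference is also tight under the probability measures
$$f_n(x,y')\,\mu(dx)\nu(dy)\nu(dy').$$
Under these measures, $(x,y')$ has law $\pi^n$ and $(x,y)$ has law $\gamma$. The variable $w_n(x,y')$ is tight, because $\pi^n(f_n<\eta)\le\eta$ for $\eta>0$ and $\sup_n\pi^n(f_n>K)\to0$ as $K\to\infty$. Therefore $w_n(x,y)$ is tight under $\gamma$.

**Step 3: the first variation nearly splits.** By Step 2, $\theta_ne^{-w_n}\to0$ in $\gamma$-probability, and hence in $L^2(\gamma)$. It follows that $\gamma(f_n=0)\to0$ and $\log f_n=w_n+o_P(1)$. By (12), it also follows that $\nabla w_n-b_n\to0$ in $L^1(\gamma)$.

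Thus $\Psi_n=w_n+u_n$ is tight, and $\nabla\Psi_n(x,y)-g_n(y)\to0$ in $L^1(\gamma)$. From now on, let $(x,y)$ and $(x',y')$ be independent with law $\gamma$. The term $g_n$ cancels in the gradient of $\Psi_n(x,y)-\Psi_n(x',y)$, so this gradient tends to $0$ in $L^1$. By (P) with $z=(x,x')$,
$$(\log f_n+u_n)(x,y)=\alpha_n+\psi_n+o_P(1),\tag{13}$$
where
$$\alpha_n=\Psi_n(x,y')-\Psi_n(x',y'),\qquad\psi_n=\Psi_n(x',y).$$
Both sequences are tight. Moreover, $\alpha_n$ does not depend on $y$, and $\psi_n$ does not depend on $x$.

**Step 4: comparison with the competitor.** Here $f_n$, $f$, $u_n$ and $\Gamma_n$ are evaluated at $(x,y)$. Convexity of $\ell$ gives $\Gamma_n\le(\log f_n+u_n)(f_n-f)$ on $\{f_n>0\}$. Since $f_n-f$ is tight, (13) yields
$$\Gamma_n\le(\alpha_n+\psi_n)(f_n-f)+o_P(1).$$

Fix $K>0$. On $\mathbb R$, the map $\tau_K$ is odd, nondecreasing and $1$-Lipschitz. Hence
$$\tau_K\alpha_n+\tau_K\psi_n=\chi_n(\alpha_n+\psi_n)$$
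for some $\chi_n\in[0,1]$, with $\chi_n=1$ where $|\alpha_n|\vee|\psi_n|\le K$. Multiplying the previous inequality by $\chi_n$ gives
$$\chi_n\Gamma_n-(\tau_K\alpha_n+\tau_K\psi_n)(f_n-f)\le o_P(1).$$
The left side is uniformly integrable by Step 1, so its positive part tends to $0$ in $L^1(\gamma\otimes\gamma)$. Its second term has integral zero for each fixed $(x',y')$, because $\pi^n$ and $\pi$ have the same marginals. Thus $\limsup_n\int\chi_n\Gamma_n\,d(\gamma\otimes\gamma)\le0$, and
$$\limsup_n\int\Gamma_n\,d\gamma\le\sup_n\int_{\{|\alpha_n|\vee|\psi_n|>K\}}|\Gamma_n|\,d(\gamma\otimes\gamma).$$
The right side tends to $0$ as $K\to\infty$, by tightness and uniform integrability. ∎

## 5. Proof of Theorem B

Let $J_*=\inf_\Pi J$, which is finite. By Proposition 5, $J(\pi_t)$ is nonincreasing and $\int_0^\infty D(\pi_t)\,dt<\infty$. Choose $t_n\to\infty$ with $D(\pi_{t_n})\to0$. Proposition 6 gives $J(\pi_{t_n})\to J_*$, and so $J(\pi_t)\downarrow J_*$.

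Let $\pi,\sigma\in\Pi$ have finite entropy, and put $\sigma^s=s\pi+(1-s)\sigma$ for $0<s<1$. By convexity of $c$,
$$\begin{aligned}
sH(\pi|\sigma^s)+(1-s)H(\sigma|\sigma^s)&=sH(\pi|\gamma)+(1-s)H(\sigma|\gamma)-H(\sigma^s|\gamma)\\
&\le sJ(\pi)+(1-s)J(\sigma)-J_*.
\end{aligned}\tag{14}$$
With $s=\frac12$, Pinsker's inequality shows that minimizing sequences are Cauchy in total variation and that there is at most one minimizer.

The functional $J$ is lower semicontinuous on $\Pi$ for total variation. For the entropy this is standard. For the cost, suppose $\|\pi^n-\pi\|\to0$. Then (7), (8) and the fixed marginals give
$$\int\big(c(x,\pi_x)-c(x,\pi_x^n)\big)\,d\mu\le\int u(x,y,\pi_x)\,d(\pi-\pi^n)\to0.$$
So a unique minimizer $\pi^*$ exists.

Take $\sigma=\pi^*$ in (14), drop the second term on the left, divide by $s$, and let $s\to0$. Lower semicontinuity of relative entropy gives
$$H(\pi|\pi^*)\le J(\pi)-J_*.$$
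Hence $H(\pi_t|\pi^*)\to0$, and $\|\pi_t-\pi^*\|\to0$.

Finally, recall that
$$\mathcal{AW}_2^2(\pi,\sigma)=\inf_\chi\int\big(d_{\mathcal X}(x,x')^2+W_2^2(\pi_x,\sigma_{x'})\big)\,\chi(dx,dx'),$$
where $\chi$ ranges over the couplings of the first marginals. Take $\chi$ diagonal, and couple the conditional laws so that their common mass stays in place. For every $K>0$,
$$\mathcal{AW}_2^2(\pi_t,\pi^*)\le2\int|y|^2\,d|\pi_t-\pi^*|\le2K^2\|\pi_t-\pi^*\|+4\int_{|y|>K}|y|^2\,d\nu.$$
Let $t\to\infty$ and then $K\to\infty$. ∎
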